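\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\SymAlg}{\operatorname{Sym}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\mmu}{\mathfrak{m}}

\begin{document}

\title[A direct proof of the Assaf--Speyer theorem]{A direct proof that Specht modules are alternating sums of Schur modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C30; Secondary 05E05, 05E10}
\keywords{Schur modules, Specht modules, Frobenius character formula, Cauchy identity}

\begin{abstract}
Assaf and Speyer proved that a Specht module with a long first row is a combination of restricted Schur modules whose coefficients alternate in sign by degree. We deduce this from Frobenius's character formula and the dual Cauchy identity. The positivity comes from the fact that multiplication $U\otimes\SymAlg(U)\to\SymAlg(U)$ is onto in positive degrees. The proof uses no homology, Lie algebras or plethystic inversion, and it does not need Littlewood's restriction formula. Taking a logarithm then gives the explicit formula for the coefficients.
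\end{abstract}

\maketitle

\section{Overview of main results}

We give a short proof of a theorem of Assaf and Speyer \cite{AS} comparing complex representations of $\GL_t$ with those of its subgroup $\Sym_t$ of permutation matrices. For a partition $\lambda$, write $|\lambda|$ for its size, $\lambda^T$ for its transpose, $\Sch_\lambda$ for the \newword{Schur functor}, and $\Sp_\lambda$ for the \newword{Specht module}, with character $\chi_\lambda$. When $t\geq|\nu|+\nu_1$, put $\nu^{(t)}=(t-|\nu|,\nu_1,\nu_2,\ldots)$.

Restriction to $\Sym_t$ defines multiplicities $a_\lambda^\nu(t)$ through the equation
\[
  [\Sch_\lambda(\CC^t)]=\sum_\nu a_\lambda^\nu(t)\,[\Sp_{\nu^{(t)}}]
\]
in the representation ring $\Rep(\Sym_t)$. Littlewood showed that $a_\lambda^\nu(t)$ takes a constant value $a_\lambda^\nu$ for large $t$, and that $a_\lambda^\nu=\delta_{\lambda,\nu}$ if $|\lambda|\leq|\nu|$. (Both facts will also come out of our proof.) Let $b_\lambda^\nu$ be the entries of the inverse of this unitriangular matrix, indexed so that $\sum_\lambda b_\lambda^\nu a_\lambda^\kappa=\delta_{\nu,\kappa}$.

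\begin{theorem}[{\cite[Theorem 1]{AS}}]\label{thm:sign}
For all partitions $\lambda$ and $\nu$, we have $(-1)^{|\lambda|-|\nu|}b_\lambda^\nu\geq0$.
\end{theorem}

Equivalently, the \newword{stable Specht function} $\sum_\lambda b_\lambda^\nu s_\lambda$, introduced independently by Orellana and Zabrocki \cite{OZ}, has Schur coefficients that alternate by degree. We prove along the way that $[\Sp_{\nu^{(t)}}]=\sum_\lambda b_\lambda^\nu[\Sch_\lambda(\CC^t)]$ for every $t\geq|\nu|+\nu_1$.

\subsection{Plethystic formulas}

We use the notation $e_r$, $h_r$, $p_r$, $s_\lambda$ and $\langle\ ,\ \rangle$ of \cite{Mac}, and put $H=1+h_1+h_2+\cdots$. If $g$ is a sum of monomials, the \newword{plethysm} $f[g]$ is the result of substituting those monomials for the variables of $f$. With $\mmu$ denoting the number-theoretic M\"obius function, the \newword{Lyndon symmetric functions} and their sum are
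\[
  L_m=\frac1m\sum_{d\mid m}\mmu(d)\,p_d^{m/d},\qquad L=L_1+L_2+L_3+\cdots .
\]

\begin{theorem}[{\cite[Theorem 2]{AS}}]\label{thm:formula}
For all partitions $\lambda$ and $\nu$, we have
\[
  b_\lambda^\nu=(-1)^{|\nu|-|\lambda|}\sum_{\nu/\mu\ \mathrm{vert.\ strip}}\langle s_{\mu^T},s_{\lambda^T}[L]\rangle .
\]
\end{theorem}

Assaf and Speyer reach these results by way of the modules
\[
  M_\mu^t=\Ind_{\Sym_{|\mu|}\times\Sym_{t-|\mu|}}^{\Sym_t}(\Sp_\mu\boxtimes\mathbf 1).
\]
We have no need of these modules, but their transition formulas follow quickly from the same computation, so we include them.

\begin{theorem}[{\cite[Theorem 3 and Proposition 5]{AS}}]\label{thm:M}
For $t$ at least twice the size of the partition on the left hand side, we have in $\Rep(\Sym_t)$
\begin{align}
  [M_\mu^t]&=\sum_{\mu/\nu\ \mathrm{horiz.\ strip}}[\Sp_{\nu^{(t)}}],\label{e:M2Sp}\\
  [\Sp_{\nu^{(t)}}]&=\sum_{\nu/\mu\ \mathrm{vert.\ strip}}(-1)^{|\nu|-|\mu|}[M_\mu^t],\label{e:Sp2M}\\
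  [\Sch_\lambda(\CC^t)]&=\sum_\mu\langle s_\lambda,s_\mu[H-1]\rangle\,[M_\mu^t],\label{e:S2M}\\
  [M_\mu^t]&=\sum_\lambda(-1)^{|\mu|-|\lambda|}\langle s_{\mu^T},s_{\lambda^T}[L]\rangle\,[\Sch_\lambda(\CC^t)].\label{e:M2S}
\end{align}
\end{theorem}

\subsection{Earlier proofs}

The original proof \cite{AS} uses equivariant M\"obius inversion and the homology of the partition lattice. Ryba \cite{Ryba} obtains the coefficients from a resolution, which he builds from the Chevalley--Eilenberg complex of a sum of free Lie algebras. The shortest proofs we know are those of Lee \cite{Lee} and Thibon \cite[\S10]{Thi}. They combine three results:
\begin{itemize}
\item Littlewood's formula $a_\lambda^\nu(t)=\langle s_\lambda,s_{\nu^{(t)}}[H]\rangle$ \cite{Lit};
\item the plethystic inverse of $H-1$, which goes back to Cadogan \cite{Cad} and which Thibon derives from the Poincar\'e--Birkhoff--Witt theorem;
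\item the Schur positivity of $L$, the character of the free Lie algebra.
\end{itemize}

Our proof uses none of the three. Frobenius's formula expresses a Specht character through a product of factors $1-p_r$, one for each cycle of the permutation. We factor $1-p_1$ over the weights of a representation, constructed by repeatedly taking a kernel, and then expand by the dual Cauchy identity. The signs can be read off without knowing the character of that representation. The series $L$ enters only afterwards, when we solve for that character.

The individual identities have precedents. Lemma~\ref{lem:frob} is the classical formula for character polynomials \cite[I.7, Example 14]{Mac}. With the free Lie algebra in the role of $N$, Lemma~\ref{lem:factor} is Witt's identity, and our iteration mirrors the derived series of that algebra; see Reutenauer \cite{Reu} and Sundaram \cite[Theorem 4.8]{Sun}. Evaluating at eigenvalues of permutation matrices is the viewpoint of \cite{OZ}. Finally, Eq.~\eqref{e:key} below is equivalent to the Euler characteristic identity for Ryba's complex, and Thibon records a form of it as a consequence of Theorem~\ref{thm:formula}. Our contribution is to prove that identity directly and to make it the starting point.

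\section{Specht characters as Schur coefficients}

We first put Frobenius's formula in a convenient form. Fix $n\geq1$. We work with symmetric power series in $x_1,\ldots,x_n$, so that $H=\prod_i(1-x_i)^{-1}$. For $|\nu|\leq n$, the coefficient $\langle s_\nu,f\rangle$ of $s_\nu$ in $f$ is the same in $n$ variables as in infinitely many. If $w\in\Sym_t$ has cycles of lengths $r_1,\ldots,r_c$, fixed points included, put
\[
  P_w=\prod_{k=1}^c(1+p_{r_k}),\qquad Q_w=\prod_{k=1}^c(1-p_{r_k}).
\]

\begin{lemma}\label{lem:frob}
For $|\nu|\leq n$, $t\geq|\nu|+\nu_1$ and $w\in\Sym_t$, we have
\[
  \chi_{\nu^{(t)}}(w)=\langle s_\nu,H^{-1}P_w\rangle=(-1)^{|\nu|}\langle s_{\nu^T},HQ_w\rangle .
\]
\end{lemma}

\begin{proof}
Frobenius's formula \cite[(4.10)]{FH}, in the variables $x_0,\ldots,x_n$, says that $\chi_{\nu^{(t)}}(w)$ is the coefficient of $x_0^{t-|\nu|+n}\prod_{i=1}^n x_i^{\nu_i+n-i}$ in
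\[
  \prod_{0\leq i<j\leq n}(x_i-x_j)\ \prod_{k=1}^c(x_0^{r_k}+\cdots+x_n^{r_k}).
\]
This polynomial is homogeneous of the same degree as that monomial, so we may set $x_0=1$. It becomes $\prod_{1\leq i<j\leq n}(x_i-x_j)\cdot H^{-1}P_w$. By the definition of $s_\nu$ as a ratio of alternants, the coefficient we want is $\langle s_\nu,H^{-1}P_w\rangle$.

For the second equality, pass to infinitely many variables and apply the ring automorphism $p_r\mapsto-p_r$, which is $(-1)^m\omega$ in degree $m$. It sends $s_\nu$ to $(-1)^{|\nu|}s_{\nu^T}$, it sends $H^{-1}=\sum_r(-1)^re_r$ to $H$, and it sends $P_w$ to $Q_w$.
\end{proof}

\section{A factorization of $1-p_1$}

We next produce the representation responsible for the signs. By a \newword{graded representation} we mean a sum $U=\bigoplus_{m\geq0}U_m$, where $U_m$ is a finite dimensional polynomial representation of $\GL_n$, homogeneous of degree $m$. We regard its weights as monomials $u$ in $x_1,\ldots,x_n$, listed with multiplicity. Their sum $\chr U$ has nonnegative Schur coefficients. If $U_0=0$, then $\Sch_\lambda(U)$ and the symmetric algebra $\SymAlg(U)$ are also graded representations, with characters $s_\lambda[\chr U]$ and $\prod_u(1-u)^{-1}$.

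\begin{lemma}\label{lem:factor}
There is a graded representation $N$, with $N_0=0$ and $N_1=\CC^n$, whose weights satisfy $\prod_u(1-u)=1-p_1$.
\end{lemma}

\begin{proof}
Given a graded representation $U$ with $U_0=0$, let $U'$ be the kernel of the multiplication map $U\otimes\SymAlg(U)\to\SymAlg(U)$. The image is $\SymAlg^{\geq1}(U)$, so
\[
  \chr U'=\chr U\cdot\chr\SymAlg(U)-(\chr\SymAlg(U)-1).
\]
Rearranging, we get
\begin{equation}\label{e:step}
  1-\chr U=(1-\chr U')\prod_{u\text{ weight of }U}(1-u).
\end{equation}
Multiplication is injective on $U\otimes\SymAlg^0(U)$, so $U'\subseteq U\otimes\SymAlg^{\geq1}(U)$. Thus if $U$ lies in degrees $\geq d$, then $U'$ lies in degrees $\geq2d$.

Start from $V=\CC^n$, with character $p_1$, and put $N=V\oplus V'\oplus V''\oplus\cdots$. The lowest degrees of the summands tend to infinity, so $N$ is a graded representation, and applying Eq.~\eqref{e:step} to $V,V',V'',\ldots$ in turn gives the product.
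\end{proof}

\section{Expansion of $\Sp_{\nu^{(t)}}$ in Schur modules}

We now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Let $y=(y_1,\ldots,y_t)$ be the eigenvalues of the permutation matrix $w$, so that $s_\lambda(y)$ is the trace of $w$ on $\Sch_\lambda(\CC^t)$. An $r$-cycle has the $r$th roots of unity as its eigenvalues, so
\begin{equation}\label{e:det}
  \prod_{j=1}^t(1-zy_j)=\prod_{k=1}^c(1-z^{r_k}).
\end{equation}
Replacing each $x_i$ by $x_i^r$ in Lemma~\ref{lem:factor} gives $1-p_r=\prod_u(1-u^r)$, with $u$ running over the weights of $N$. Therefore
\begin{equation}\label{e:key}
  Q_w=\prod_u\prod_k(1-u^{r_k})=\prod_u\prod_j(1-uy_j)
  =\sum_\lambda(-1)^{|\lambda|}s_{\lambda^T}[\chr N]\,s_\lambda(y),
\end{equation}
where the last equality is the dual Cauchy identity \cite[I.(4.3$'$)]{Mac}. Each degree in $x$ receives only finitely many contributions, because $N_0=0$.

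Substitute Eq.~\eqref{e:key} into Lemma~\ref{lem:frob}. Since $w$ is arbitrary, for $|\nu|\leq n$ and $t\geq|\nu|+\nu_1$ we obtain
\begin{equation}\label{e:expansion}
  [\Sp_{\nu^{(t)}}]=\sum_\lambda\beta_\lambda^\nu\,[\Sch_\lambda(\CC^t)],
  \qquad
  \beta_\lambda^\nu=(-1)^{|\nu|-|\lambda|}\langle s_{\nu^T},H\,s_{\lambda^T}[\chr N]\rangle .
\end{equation}
The inner product is the multiplicity of $\Sch_{\nu^T}(\CC^n)$ in $\SymAlg(\CC^n)\otimes\Sch_{\lambda^T}(N)$, so it is a nonnegative integer.

It remains to check that $\beta_\lambda^\nu=b_\lambda^\nu$. As $\chr N$ begins with $p_1$, the series $H\,s_{\lambda^T}[\chr N]$ is $s_{\lambda^T}$ plus terms of degree greater than $|\lambda|$. Hence $\beta_\lambda^\nu=\delta_{\lambda,\nu}$ for $|\lambda|\geq|\nu|$. For $t\geq2n$, the equations~\eqref{e:expansion} with $|\nu|\leq n$ thus form a square unitriangular system whose coefficients do not depend on $t$. Solving it writes each $[\Sch_\lambda(\CC^t)]$ with $|\lambda|\leq n$ in terms of the distinct irreducibles $[\Sp_{\nu^{(t)}}]$ with $|\nu|\leq n$. So $[a_\lambda^\nu(t)]$ is the inverse of $[\beta_\lambda^\nu]$ on partitions of size at most $n$. Since $n$ is arbitrary, this proves Littlewood's two assertions and shows that $b_\lambda^\nu=\beta_\lambda^\nu$.
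\end{proof}

For the explicit formula, we only have to compute $\chr N$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Expand the logarithm of each side of $1-p_d=\prod_u(1-u^d)$, multiply by $-\mmu(d)/d$, and sum over $d$. This gives
\[
  \sum_{d,k\geq1}\frac{\mmu(d)}{dk}\,p_d^k=\sum_u\sum_{d,k\geq1}\frac{\mmu(d)}{dk}\,u^{dk}.
\]
The left hand side is $L$. The right hand side is $\sum_u u$, because $\sum_{d\mid m}\mmu(d)=\delta_{m,1}$. So $\chr N=L$. By Pieri's rule, $\langle s_{\nu^T},Hf\rangle$ is the sum of $\langle s_{\mu^T},f\rangle$ over those $\mu$ for which $\nu/\mu$ is a vertical strip. The theorem now follows from Eq.~\eqref{e:expansion}, with $n\geq|\nu|$.
\end{proof}

\section{Transitions involving $M_\mu^t$}

We finish with the supplementary formulas, on which nothing above depends.

\begin{proof}[Proof of Theorem~\ref{thm:M}]
Take $n$ at least the size of the partition on the left hand side. The trace of $w$ on $M_\mu^t$ is the sum of $\chi_\mu(w|_A)$ over the $w$-stable subsets $A\subseteq\{1,\ldots,t\}$ of size $|\mu|$. Such a subset is a union of cycles, and by Frobenius's formula $\chi_\mu(w|_A)$ is the coefficient of $s_\mu$ in the product of the corresponding $p_{r_k}$. The trace is therefore
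\[
  \langle s_\mu,P_w\rangle=(-1)^{|\mu|}\langle s_{\mu^T},Q_w\rangle .
\]
Inserting Eq.~\eqref{e:key} gives Eq.~\eqref{e:M2S}. By Lemma~\ref{lem:frob}, Eqs.~\eqref{e:M2Sp} and~\eqref{e:Sp2M} are Pieri's rules for the products $H\cdot(H^{-1}P_w)$ and $\left(\sum_r(-1)^re_r\right)\cdot P_w$, respectively. Lastly, in infinitely many variables $x$, the Cauchy identity and Eq.~\eqref{e:det} give
\[
  \sum_\lambda s_\lambda(x)s_\lambda(y)=\prod_k\prod_i\frac1{1-x_i^{r_k}}
  =P_w[H-1]=\sum_\mu\langle s_\mu,P_w\rangle\,s_\mu[H-1].
\]
Comparing coefficients of $s_\lambda(x)$, to which only the terms with $|\mu|\leq|\lambda|$ contribute, gives Eq.~\eqref{e:S2M}.
\end{proof}

\end{document}
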